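\documentclass[pra,twocolumn,floatfix]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\nf}{n_b^{\mathrm f}}
\newcommand{\dd}{\mathrm d}
\begin{document}

\title{Ultimate Limit of Transmission Line Resonator-Assisted Cooling
of a Micromechanical Resonator}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the lowest steady-state phonon number to which a mechanical
resonator can be cooled by any device that acts on its position. The device
may be nonlinear or time dependent and may use squeezing, measurement, or
feedback. For white thermal force noise, the limit is an explicit function of
$\epsilon=k_BT/(\hbar\omega_bQ_b)$, with no restriction on the coupling
strength. It tends to $1.062\,\epsilon^{2/3}$ for small $\epsilon$, and it is
below one phonon precisely when $\epsilon<1.709$. A chain of transmission
line resonators attains the limit exactly. Two resonators with vacuum input
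already reach $1.082\,\epsilon^{2/3}$, which a single linear cavity cannot do
with any amount of squeezing.
\end{abstract}
\maketitle

\section{Introduction}

Quantum experiments with a mechanical resonator (MR) usually begin by removing
its thermal phonons. The standard method is sideband cooling with a driven
cavity \cite{WilsonRae07,Marquardt07}, which has brought MRs close to their
ground state at both microwave and optical frequencies \cite{Teufel11,Chan11}.
Li \textit{et al.} \cite{Li08} gave the quantum theory for a MR coupled
capacitively to a transmission line resonator (TLR). For weak coupling and a
cold TLR, they found the limiting phonon number $\kappa^2/4\omega_b^2$, where
$\kappa$ is the amplitude decay rate of the TLR and $\omega_b$ the mechanical
frequency.

This back-action limit has since been circumvented in many ways, including
dissipative coupling \cite{Elste09}, squeezed input \cite{Asjad16,Clark17},
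intracavity squeezing \cite{Gan19,Lau20}, auxiliary cavities
\cite{Guo14,Liu15b,Lai21}, coherent feedback
\cite{Hamerly12,Ernzer23,Fujimoto26}, and modulated drives \cite{Jansen26}.
What remains is the competition between thermal heating and the disturbance
caused by strong coupling \cite{Dobrindt08,WilsonRae08}. It is governed by the
heating rate in units of $\omega_b$,
\begin{equation}
\epsilon=\frac{n_T}{Q_b},\qquad n_T=\frac{k_BT}{\hbar\omega_b},
\end{equation}
where $Q_b=\omega_b/\gamma_b$ is the mechanical quality factor. Liu
\textit{et al.} \cite{Liu15a} optimized ordinary sideband cooling over all its
parameters. They obtained a phonon number of about $1.8\,\epsilon^{2/3}$ and
estimated that ground-state cooling needs $Q_b>2.4\,n_T$. With intracavity
squeezing and unresolved sidebands, Gan \textit{et al.} \cite{Gan19} obtained
$2\epsilon+\sqrt\epsilon$.

Limits have also been studied for wider classes of schemes. Examples are linear
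measurement-based feedback \cite{Danilishin08,Jacobs15}, driven linear
refrigerators \cite{Freitas17}, and several MRs sharing one cavity mode
\cite{Darvishi26}. Wang \textit{et al.} \cite{Wang13} gave analytical and
numerical evidence for an optimal protocol at a fixed, weak interaction
strength. To our knowledge, the minimum over all cooling devices and all
coupling strengths has not been found.

In this paper, we find this minimum for devices that couple to the position of
the MR. A sum rule and Gaussian integration by parts give an exact expression
for the final phonon number, even when the device is nonlinear. We minimize
this expression in closed form and construct a chain of TLRs that attains the
minimum. We then show that two TLRs come within $2\%$ of it for small
$\epsilon$, and prove that a single cavity cannot do as well.

\section{Model and Hamiltonian}

We use units with $\hbar=m=\omega_b=1$, where $m$ is the mass of the MR, so
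that $[x,p]=i$. The Hamiltonian is
\begin{equation}
H=\frac{p^2+x^2}{2}-\xi(t)\,x+H_c(t),\qquad [H_c(t),x]=0. \label{H}
\end{equation}
The thermal force $\xi$ is a classical Gaussian noise with zero mean and
\begin{equation}
\langle\xi(t)\xi(t')\rangle=2\epsilon\,\delta(t-t'). \label{white}
\end{equation}
Equation~(\ref{white}) describes the mechanical bath in the limit of large
$Q_b$ and $n_T$ at fixed ratio $\epsilon$. The quantum Ohmic bath at finite
$Q_b$ and $n_T$ is treated in Appendix~\ref{app:bath}.

The term $H_c$ describes everything else, including its coupling to the MR, and
we call this the cooler. It may contain any number of cavities, qubits,
reservoirs, detectors, and feedback circuits, with arbitrary nonlinearity and
time dependence. We make two assumptions about it. First, $H_c$ commutes with
$x$, as it does for radiation pressure, capacitive forces, dissipative
coupling, position measurement, and feedback forces. Second, $H_c$ and the
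initial state are independent of $\xi$, so the cooler learns about the thermal
force only through the MR.

The coolers that we construct are chains of TLRs. The first TLR is driven and
is coupled capacitively to the MR, and neighboring TLRs exchange photons. In
the frame of the drive, the fluctuations about the mean fields obey
\begin{align}
H_c={}&\frac{K-1}{2}\,x^2-\sqrt2\,G\,x\,(a_1+a_1^\dagger)\nonumber\\
&+\sum_{j\ge1}\big[\Delta_ja_j^\dagger a_j
+J_j(a_j^\dagger a_{j+1}+a_{j+1}^\dagger a_j)\big]. \label{chain}
\end{align}
Here $\Delta_j$ are the detunings, $J_j$ the hopping rates, and $K-1$ a static
shift of the spring constant. The coupling is
$G=g_0|\langle a_1\rangle|/\sqrt2$, with $g_0$ the frequency shift of the first
TLR per unit displacement. A single damped TLR with $K=1$ is the linearized
model of Ref.~\cite{Li08}. The counter-rotating part of the coupling is kept
throughout, and the TLRs are taken to be free of thermal photons. The
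linearization concerns only these constructions. The general lower bound does
not use it.

\section{Equations of motion and final mean phonon number}

Since $H_c$ commutes with $x$, the Heisenberg equations are
\begin{equation}
\dot x=p,\qquad \dot p=-x+F+\xi,
\end{equation}
with the force $F=-\partial H_c/\partial x$. From now on, $x$ and $p$ denote
deviations from their mean values, and $\langle\cdots\rangle$ includes the
average over $\xi$. For a periodically or quasiperiodically driven cooler, it
also includes the average over the phases of the drive.

By a steady state we mean that the two-time second moments of $x$, $p$, and
$\xi$ stay bounded and converge at long times to continuous functions of the
time difference. As in Ref.~\cite{Li08}, the final mean phonon number is
\begin{equation}
\nf=\tfrac12\langle x^2+p^2\rangle-\tfrac12 .
\end{equation}
For a time-dependent cooler, this is the occupation averaged over time.

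The position spectrum is the positive measure $S$ defined by
$\langle x(t)x(0)\rangle=\int e^{-i\omega t}\dd S(\omega)$. Integrals without
limits extend over the real line. We also need the mean response function,
\begin{equation}
\chi(t)=i\langle[x(t),x(0)]\rangle=2\int\sin\omega t\,\dd S(\omega).
\label{chi}
\end{equation}
The relations $p=\dot x$ and $[x,p]=i$ give
$\langle p^2\rangle=\int\omega^2\dd S$ and the sum rule
$\int\omega\,\dd S=1/2$. Therefore
\begin{equation}
\nf=\frac12\int(\omega-1)^2\,\dd S(\omega). \label{moment}
\end{equation}

We now isolate the part of the motion that is linear in $\xi$. For each
realization of the noise, first-order perturbation theory gives the exact
operator identity
\begin{equation}
\frac{\delta x(t)}{\delta\xi(s)}=i\,\theta(t-s)\,[x(t),x(s)], \label{kubo}
\end{equation}
where $\theta$ is the step function. For a functional $\Phi$ of Gaussian noise,
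integration by parts gives the Furutsu--Novikov formula \cite{Novikov65},
\begin{equation}
\langle\Phi\,\xi(s)\rangle=\int\dd t'\,\langle\xi(s)\xi(t')\rangle
\Big\langle\frac{\delta\Phi}{\delta\xi(t')}\Big\rangle . \label{novikov}
\end{equation}
Hence $\langle x(t)\xi(s)\rangle=2\epsilon\,\theta(t-s)\chi(t-s)$, whether or
not the cooler is linear. The orthogonal projection of $x(t)$ onto the linear
functionals of $\xi$ is thus
\begin{equation}
x_\xi(t)=\int_0^\infty\chi(s)\,\xi(t-s)\,\dd s .
\end{equation}
The projection of $p$ is $p_\xi=\dot x_\xi$, which has $\dot\chi$ in place of
$\chi$. By Bessel's inequality, both kernels are square integrable.

The remainder $x-x_\xi$ is uncorrelated with $\xi$ at all times. Consequently
$S=S_\xi+R$, where $S_\xi$ and $R$ are the spectra of $x_\xi$ and of the
remainder, and both are positive. Since $x_\xi$ is a real classical process,
$S_\xi$ is even. It drops out of Eq.~(\ref{chi}) and of the sum rule, which
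leaves
\begin{equation}
\chi(t)=2\int\sin\omega t\,\dd R,\qquad \int\omega\,\dd R=\frac12 .
\label{R}
\end{equation}
With the scalar product
\begin{equation}
(f_1,f_2)=\int_0^\infty\big(f_1f_2+\dot f_1\dot f_2\big)\,\dd t,
\end{equation}
we have $\langle x_\xi^2+p_\xi^2\rangle=2\epsilon(\chi,\chi)$.
Equation~(\ref{moment}) becomes
\begin{equation}
\nf=\epsilon\,(\chi,\chi)+\frac12\int(\omega-1)^2\,\dd R(\omega).
\label{exact}
\end{equation}

Equations~(\ref{R}) and (\ref{exact}) hold for every cooler, and they involve
only one positive measure $R$. The first term in Eq.~(\ref{exact}) is small if
the response decays quickly, which requires a broad $R$. The second is small if
$R$ is concentrated at the mechanical frequency.

\section{Cooling of the MR}

We first minimize Eq.~(\ref{exact}) over all $R$. Define $W>0$ by
\begin{equation}
2\pi\epsilon=\sigma\,(W-\arctan W),\qquad \sigma=\sqrt{1+W^2}. \label{W}
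\end{equation}
The right-hand side increases from $0$ to $\infty$, so $W$ is unique. For
$\omega\ge0$, let
\begin{equation}
q(\omega)=\Big[\sigma\omega-\frac{1+\omega^2}{2}\Big]_+,\quad
r(\omega)=\frac{q(\omega)}{4\pi\epsilon(1+\omega^2)}, \label{r}
\end{equation}
where $[y]_+=\max(y,0)$. We extend $q$ and $r$ to negative $\omega$ as odd
functions. On the positive axis they are supported on the band between
$\omega_\pm=\sigma\pm W$. The candidate for the optimal response is
\begin{equation}
X(t)=2\int_0^\infty r(\omega)\sin\omega t\,\dd\omega . \label{X}
\end{equation}
Because $r$ is continuous and piecewise smooth, $X$ and its derivatives decay
as $t^{-2}$.

Using $\omega_+\omega_-=1$ and
$\arctan\omega_+-\arctan\omega_-=\arctan W$, we find
\begin{align}
\int_0^\infty\omega\,r\,\dd\omega
&=\frac{\sigma(W-\arctan W)}{4\pi\epsilon}=\frac12, \label{norm}\\
B\equiv\epsilon(X,X)&=2\pi\epsilon\int_0^\infty(1+\omega^2)r^2\dd\omega
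\nonumber\\
&=\frac\sigma4-\frac{W^3}{24\pi\epsilon}. \label{B}
\end{align}
Fourier inversion gives $\int_0^\infty X\sin\omega t\,\dd t=\pi r$ and
$\int_0^\infty\dot X\cos\omega t\,\dd t=\pi\omega r$. Together with
Eq.~(\ref{R}), this yields
\begin{equation}
2\epsilon\,(\chi,X)=4\pi\epsilon\int(1+\omega^2)\,r\,\dd R=\int q\,\dd R .
\label{cross}
\end{equation}

We now complete the square in Eq.~(\ref{exact}) and use
$\int\omega\,\dd R=1/2$. The result is the identity
\begin{equation}
\nf=n_*+\epsilon\,(\chi-X,\chi-X)+\int h\,\dd R, \label{identity}
\end{equation}
with $n_*=(\sigma-1)/2-B$ and
\begin{equation}
h(\omega)=\frac{1+\omega^2}{2}-\sigma\omega+q(\omega).
\end{equation}
For $\omega\ge0$ we have $h=[(1+\omega^2)/2-\sigma\omega]_+$, which is
nonnegative and vanishes on the band. For $\omega<0$ we have $h>0$, because
$q(|\omega|)\le\sigma|\omega|$. Both terms that follow $n_*$ in
Eq.~(\ref{identity}) are therefore nonnegative, and every cooler obeys
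\begin{equation}
\boxed{\;\nf\ \ge\ n_*(\epsilon)=\frac{\sqrt{1+W^2}}{4}
+\frac{W^3}{24\pi\epsilon}-\frac12\;} \label{main}
\end{equation}
with $W$ given by Eq.~(\ref{W}). Equality holds if and only if
$\dd R=\theta(\omega)r(\omega)\dd\omega$.

The limiting forms of Eq.~(\ref{main}) are
\begin{equation}
n_*\simeq
\begin{cases}
\dfrac{3}{20}(6\pi\epsilon)^{2/3}=1.062\,\epsilon^{2/3}, & \epsilon\ll1,\\[2mm]
\dfrac13\sqrt{2\pi\epsilon}, & \epsilon\gg1 .
\end{cases} \label{limits}
\end{equation}
The relative correction to the first line is $O(\epsilon^{2/3})$. In this
regime $r$ is a parabola of half-width $W\simeq(6\pi\epsilon)^{1/3}$. The same
parabola is known in statistics, where it minimizes the integral of a squared
probability density at fixed variance \cite{Hodges56,Epanechnikov69}.

Differentiation gives $\epsilon\,\dd n_*/\dd\epsilon=B>0$, and $n_*=1$ is
reached at $W\approx3.955$, that is, at $\epsilon\approx1.709$. Cooling below
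one phonon therefore requires
\begin{equation}
Q_b\,\omega_b>0.585\,k_BT/\hbar . \label{threshold}
\end{equation}

Next we show that the chain (\ref{chain}) attains $n_*$ for every $\epsilon$,
so that Eq.~(\ref{threshold}) is also sufficient. The susceptibility belonging
to $X$ is
\begin{equation}
\tilde X(z)=\int_0^\infty e^{izt}X(t)\,\dd t
=\int_0^\infty\frac{2\omega\,r(\omega)}{\omega^2-z^2}\,\dd\omega .
\end{equation}
As a function of $z^2$, it is analytic outside $[\omega_-^2,\omega_+^2]$ and
has continuous boundary values on this cut. It has no zeros. Indeed, its
imaginary part is nonzero for nonreal $z^2$ and equals $\pi r>0$ on the upper
side of the band. For the remaining real $z^2$, the integrand has a fixed sign.

At large $z$, Eq.~(\ref{norm}) gives $1/\tilde X=K-z^2+O(z^{-2})$ with
$K=2\int_0^\infty\omega^3r\,\dd\omega$. Cauchy's formula then yields
\begin{equation}
\frac1{\tilde X(z)}=K-z^2-\int_0^\infty
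\frac{2\omega D(\omega)}{\omega^2-z^2}\,\dd\omega, \label{dyson}
\end{equation}
where
\begin{equation}
D(\omega)=\frac{r(\omega)}{|\tilde X(\omega+i0)|^2},\qquad \omega>0.
\end{equation}

To realize the spectral density $D$, we use the known mapping of a bath onto a
chain \cite{Chin10}. Set $2G^2=\int_0^\infty D\,\dd\omega$, and let
$P_1=1,P_2,\dots$ be the orthonormal polynomials of the probability density
$D/2G^2$. Take $\Delta_j$ and $J_j$ from their recurrence relation,
\begin{equation}
\omega P_j=J_{j-1}P_{j-1}+\Delta_jP_j+J_jP_{j+1},\qquad J_0=0 .
\end{equation}
The local density of states of the first TLR is then $D/2G^2$. Eliminating the
TLRs from the linear equations of motion gives the susceptibility
(\ref{dyson}), so $\chi=X$. The initial values of $x$ and $p$ are forgotten,
because $X$, $\dot X$, and $\ddot X$ decay.

With the chain initially in its vacuum, the free force
$\sqrt2G(a_1+a_1^\dagger)$ has the spectrum $D$ on the band and zero elsewhere.
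Hence $\dd R=|\tilde X|^2D\,\dd\omega=r\,\dd\omega$ on the band, and
\begin{equation}
\nf=n_*(\epsilon)
\end{equation}
exactly. The chain cools without Stokes scattering because its pass band lies
entirely above the drive frequency. It needs no squeezing, measurement, or
nonlinearity.

The optimal chain is semi-infinite, but two TLRs give almost the same result
for small $\epsilon$. Take $K=\Delta_1=\Delta_2=1$ and $J_1=J$, and let only
the second TLR decay, at rate $\kappa$, into a line in its vacuum state. The
quantum Langevin equations are
\begin{subequations}
\begin{align}
\ddot x&=-x+\sqrt2G(a_1+a_1^\dagger)+\xi,\\
\dot a_1&=-ia_1-iJa_2+i\sqrt2Gx,\\
\dot a_2&=-(\kappa+i)a_2-iJa_1+\sqrt{2\kappa}\,a_{in}.
\end{align}
\end{subequations}
For real $\omega$, their solution gives
\begin{align}
\frac1{\tilde\chi(\omega)}
&=1-\omega^2-2G^2[\mathcal G(\omega)+\mathcal G(-\omega)^*],\\
\dd R&=\frac{2G^2}{\pi}\,|\tilde\chi|^2\,\mathrm{Im}\,\mathcal G\,\dd\omega,
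\end{align}
where $\mathcal G(\omega)=[1-\omega-J^2/(1-\omega-i\kappa)]^{-1}$.

Put $J=\alpha G$, $\kappa=\beta G$, and $\omega=1+Gy$, and let $G\to0$ at fixed
$\alpha,\beta>0$. Then $2G\tilde\chi\to\mu(y)=i\hat u(-iy)$, with
\begin{equation}
\hat u(s)=\frac{s^2+\beta s+\alpha^2}
{s^3+\beta s^2+(1+\alpha^2)s+\beta}. \label{cubic}
\end{equation}
The cubic satisfies the Routh--Hurwitz condition $\beta(1+\alpha^2)>\beta$. Its
roots and their mirror images near $\omega=-1$ account for all six poles of the
system, which is therefore stable for small $G$.

For small $G$ and real $\omega$, there is a constant $C$ such that
\begin{align}
|\tilde\chi(\omega)|&\le\frac{C}{(G+||\omega|-1|)(1+|\omega|)},\nonumber\\
\mathrm{Im}\,\mathcal G(\omega)&\le\frac{CG^3}{(G+|\omega-1|)^4}.
\end{align}
The first bound follows from the convergence to $\mu$ for bounded $y$, and from
the dominance of $1-\omega^2$ for large $|y|$. The second follows from the
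explicit form of $\mathcal G$. These bounds allow dominated convergence in both
terms of Eq.~(\ref{exact}). The first term becomes
\begin{equation}
\frac{\epsilon}{2\pi}\int(1+\omega^2)|\tilde\chi|^2\dd\omega
\simeq\frac{\epsilon}{2\pi G}\int|\mu|^2\dd y=\frac{A\epsilon}{G},
\end{equation}
where the rational integral is
\begin{equation}
A=\frac{1-\alpha^2+\alpha^4+\beta^2}{2\alpha^2\beta}.
\end{equation}
In the second term, negative frequencies contribute only $O(G^4)$. Positive
frequencies give $(G^2/4\pi)\int y^2\,\mathrm{Im}\,\mu\,\dd y=G^2/4$, as can be
read off from $\mu=-y^{-1}-y^{-3}+\cdots$. Thus
$\nf=(A\epsilon/G+G^2/4)[1+o(1)]$.

The minimum of $A$ is $\sqrt3/2$, reached at $\alpha^2=2$ and $\beta^2=3$. The
optimal parameters are
\begin{equation}
G=(\sqrt3\,\epsilon)^{1/3},\qquad J=\sqrt2\,G,\qquad\kappa=\sqrt3\,G,
\label{recipe}
\end{equation}
and as $\epsilon\to0$ they give
\begin{equation}
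\nf\simeq\frac{3^{4/3}}{4}\,\epsilon^{2/3}=1.082\,\epsilon^{2/3}. \label{two}
\end{equation}
This is $1.8\%$ above the limit (\ref{limits}). Coupled cavities have been
proposed for cooling before \cite{Guo14,Liu15b,Lai21}. What is new here is the
operating point (\ref{recipe}) and its near-optimality among all coolers.

Table~\ref{tab} compares these results with single-cavity cooling. On the red
sideband, the leading-order result of Ref.~\cite{Liu15a} reads, in our
notation,
\begin{equation}
\nf\simeq\epsilon\Big(\frac1{2\kappa}+\frac{\kappa}{2G^2}\Big)
+\frac{\kappa^2}{4}+\frac{G^2}{2}. \label{single}
\end{equation}
Its minimum is $1.67\,\epsilon^{2/3}$, slightly below the value quoted there.
The general expression of Ref.~\cite{Gan19} for intracavity squeezing reduces
to Eq.~(\ref{single}) without the term $\kappa^2/4$, and its minimum is
$1.5\,\epsilon^{2/3}$. Better squeezing cannot close the remaining gap. In
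Appendix~\ref{app:single} we prove that every time-independent cooler made of
one linear cavity mode obeys
\begin{equation}
\liminf_{\epsilon\to0}\ \frac{\nf}{\epsilon^{2/3}}\ \ge\
\frac{3}{4}\,2^{2/3}=1.191, \label{onebound}
\end{equation}
whatever its detuning, parametric drive, and input state.

\begin{table}[t]
\caption{Coefficient of $\epsilon^{2/3}$ in the optimized phonon number for
$\epsilon\to0$. The first two entries are minima of published expressions. The
last three are derived here.}
\label{tab}
\begin{ruledtabular}
\begin{tabular}{lr}
Cooler & Coefficient\\ \hline
One cavity, vacuum input \cite{Liu15a} & $1.67$\\
One cavity, intracavity squeezing \cite{Gan19} & $1.5$\\
One linear cavity, any squeezing & $\ge1.191$\\
Two TLRs, vacuum input & $1.082$\\
Optimum over all coolers (TLR chain) & $1.062$
\end{tabular}
\end{ruledtabular}
\end{table}

As an example, take the MR of Ref.~\cite{Li08} at $10$~mK, for which
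$n_T\approx330$. For $Q_b=4\times10^4$ and $10^6$, Eq.~(\ref{main}) gives
$n_*\approx0.042$ and $0.005$. The values found in Ref.~\cite{Li08}, at the
fixed coupling $G\approx0.053\,\omega_b$, were $0.16$ and $0.01$. For
$Q_b=10^6$, Eq.~(\ref{recipe}) calls for $G\approx0.083\,\omega_b$,
$J\approx0.12\,\omega_b$, and $\kappa\approx0.14\,\omega_b$. These rates are
comparable to those of the single-TLR proposal.

Finally, we comment on the scope of Eq.~(\ref{main}). It bounds the
unconditional, time-averaged occupation. It does not bound the occupation at a
chosen instant after a cooling pulse \cite{Wang11,Machnes12}, or the occupation
conditioned on a measurement record. Phonons are counted at the frequency
$\omega_b$. If a spring shift is used and phonons are counted at the shifted
frequency, the bound holds with that frequency in
$\epsilon=\gamma_bk_BT/\hbar\omega_b^2$, since any change of spring constant
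can be absorbed into $H_c$. Models that make the rotating-wave approximation in
the mechanical coupling violate $[H_c,x]=0$. If such a model of a
position-coupled cooler predicts $\nf<n_*$, the approximation has failed.

\section{Conclusion}

We have obtained the exact minimum, Eq.~(\ref{main}), of the steady-state
phonon number of a MR that is heated by white force noise and cooled through
its position. The same value is the optimum for a quantum Ohmic bath in the
limit of high quality factor and large thermal occupation. The $\epsilon^{2/3}$
law of optimized sideband cooling cannot be improved by any such cooler, but
its coefficient can be lowered to $1.062$. Cooling below one phonon is possible
in principle if and only if $Q_b>0.585\,n_T$.

The minimum is attained by a passive chain of TLRs with a single drive tone.
This chain is idealized, since it is lossless and semi-infinite, and near the
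threshold it requires couplings of order $\omega_b$. For small $\epsilon$, two
TLRs with the parameters (\ref{recipe}) come within $2\%$ of the minimum and
cool further than any single linear cavity.

\appendix

\section{Ohmic bath at finite temperature}
\label{app:bath}

Replace Eq.~(\ref{white}) by a thermal bath of oscillators that is coupled
linearly to $x$ and is initially uncorrelated with the rest. We take Ohmic
damping $\gamma_b=\epsilon/n_T$ with a Drude cutoff $\Omega$, which is needed
for $\langle p^2\rangle$ to be finite. The spectrum of the free bath force is
\begin{equation}
s(\omega)=\frac{\gamma_b/\pi}{1+\omega^2/\Omega^2}
\Big[\omega\,\theta(\omega)+\frac{|\omega|}{e^{|\omega|/n_T}-1}\Big].
\label{ohmic}
\end{equation}
We show that the optimum tends to $n_*(\epsilon)$ when $n_T,\Omega\to\infty$ at
fixed $\epsilon$, provided that $n_T^{-1}\ln\Omega\to0$.

A thermal state is a Gaussian mixture of coherent states \cite{Glauber63}. The
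bath is therefore equivalent to a bath in its vacuum, which we include in
$H_c$, plus a classical Gaussian force. The spectrum of this force is the
second term of Eq.~(\ref{ohmic}). For $y,\eta>0$, we have
\begin{equation}
\frac{y}{e^y-1}=e^{-y/2}\frac{y/2}{\sinh(y/2)}
\ge e^{-\eta-y^2/(16\eta)-y^2/24}.
\end{equation}
The classical spectrum is thus at least $\epsilon'w(\omega)/\pi$, where
$\epsilon'=\epsilon e^{-\eta}$, $w=e^{-\tau^2\omega^2/2}$, and
\begin{equation}
\tau^2=\frac1{n_T^2}\Big(\frac1{12}+\frac1{8\eta}\Big)+\frac2{\Omega^2}.
\end{equation}
We split the classical force into two independent Gaussian parts. One, denoted
by $\xi$, has the spectrum $\epsilon'w/\pi$, and the other is included in
$H_c$. Then $\langle\xi(t)\xi(0)\rangle=2\epsilon'c(t)$, where $c$ is the
normalized Gaussian of variance $\tau^2$.

Projecting $x$ and $p$ onto the linear functionals of $\xi$ again gives
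Eq.~(\ref{R}), together with
\begin{equation}
\nf=\frac12\langle x_\xi^2+p_\xi^2\rangle+\frac12\int(\omega-1)^2\dd R .
\label{split}
\end{equation}
For the lower bound, we construct $r$, $X$, $B$, and $\sigma$ with $\epsilon'$
in place of $\epsilon$. Define
\begin{equation}
\Psi(t)=2\int_0^\infty\frac{r(\omega)}{w(\omega)}\sin\omega t\,\dd\omega,
\end{equation}
so that the convolution of $\Psi$ with $c$ is $X$. For
$Y=\int_0^\infty\Psi(s)\xi(-s)\dd s$, we have
$\langle x_\xi^2\rangle\ge2\langle x(0)Y\rangle-\langle Y^2\rangle$. The same
holds for $p$, with $\dot\Psi$ in place of $\Psi$. Evaluating the averages with
Eqs.~(\ref{kubo}) and (\ref{novikov}) gives
\begin{equation}
\frac{\langle x_\xi^2+p_\xi^2\rangle}{2\epsilon'}
\ge2(\chi,X)-(\Psi,X)-2E(\chi)+E(\Psi), \label{test}
\end{equation}
where
\begin{equation}
E(f)=\int_0^\infty\!\!\dd t\int_{-\infty}^0\!\!\dd s\,c(t-s)
\big[f(t)\Psi(s)+\dot f(t)\dot\Psi(s)\big].
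\end{equation}

The function $r$ is invariant under $\omega\to1/\omega$. With $\omega=e^v$, it
follows that
\begin{equation}
\int_0^\infty r\,\dd\omega=\int r\cosh v\,\dd v
\le\int r\cosh2v\,\dd v=\frac12 .
\end{equation}
Writing $w_+=w(\omega_+)$, we therefore have $|\Psi|,|\dot\Psi|\le1/w_+$, and
also $\epsilon'(\Psi,X)\le B/w_+$. Equation~(\ref{chi}) gives
\begin{equation}
|\chi|+|\dot\chi|\le2\int(1+|\omega|)\,\dd S\le(1+\sqrt2)(2\nf+1).
\end{equation}
The integral of $c(t-s)$ over the quadrant $t>0>s$ is $\tau/\sqrt{2\pi}$, so
\begin{equation}
2|E(\chi)|+|E(\Psi)|\le3\tau(2\nf+1)/w_+^2 .
\end{equation}

We insert these estimates into Eqs.~(\ref{split}) and (\ref{test}), and use
Eq.~(\ref{cross}) and $h\ge0$ as before. For every cooler, we obtain
\begin{equation}
\nf\ge n_*(\epsilon')-\Big(\frac1{w_+}-1\Big)B
-\frac{3\epsilon'\tau}{w_+^2}(2\nf+1). \label{finite}
\end{equation}
If $\nf<n_*(\epsilon')$, we may replace $\nf$ by $n_*(\epsilon')$ on the right.
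With the choice $\eta=n_T^{-2/3}$, we conclude that, at fixed $\epsilon$,
\begin{equation}
\nf\ge n_*(\epsilon)-O(n_T^{-2/3}+\Omega^{-1}).
\end{equation}

For the converse, attach the bath to the optimal chain for $\epsilon$. The
susceptibility becomes
\begin{equation}
\tilde\chi(z)=\tilde X(z)
\Big[1-\frac{i\gamma_b\Omega\,z\tilde X(z)}{\Omega-iz}\Big]^{-1}.
\end{equation}
In the closed upper half plane,
$|z\tilde X|\le\Lambda\equiv\int_0^\infty|\dot X|\,\dd t$. For
$\gamma_b\Lambda<1$, the system is thus stable and
$|\tilde\chi|\le|\tilde X|/(1-\gamma_b\Lambda)$. We now use Eq.~(\ref{moment})
with $\dd S=|\tilde\chi|^2(D+s)\,\dd\omega$. The second term of
Eq.~(\ref{ohmic}) is at most $\epsilon/\pi$. The first contributes
$O(\gamma_b\ln\Omega)$, since $\tilde X=O(\omega^{-2})$. Hence
\begin{equation}
\nf\le\frac{n_*(\epsilon)+O(\gamma_b\ln\Omega)}{(1-\gamma_b\Lambda)^2},
\end{equation}
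and the two bounds agree in the stated limit.

\section{Lower bound for a single cavity}
\label{app:single}

Suppose the cooler is one cavity mode with time-independent linear equations of
motion and Markovian damping. Its detuning, parametric drive, dispersive and
dissipative couplings, and input state are arbitrary, and so is the static
spring shift. The mean values obey four real first-order equations. Hence
$\tilde\chi$ is a rational function whose denominator has degree four and has
zeros symmetric under $z\to-z^*$. This is the only property that we use.

Let $\delta=\epsilon^{1/3}$, and consider a sequence of such coolers with
$\delta\to0$ and $\nf/\delta^2$ bounded. Let $\nu$ be the measure $2R$
expressed in the variable $y=(\omega-1)/\delta$. The second term of
Eq.~(\ref{exact}) is $(\delta^2/4)\int y^2\dd\nu$, so the second moments of
$\nu$ are bounded. The sum rule $\int(1+\delta y)\dd\nu=1$ then shows that the
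total mass tends to one. Along a subsequence, $\nu$ converges weakly to a
probability measure $\nu_0$.

With $u(s)=\int e^{-iys}\dd\nu$, Eq.~(\ref{R}) gives
$\chi^2+\dot\chi^2=|u(\delta t)|^2+O(\delta)$, uniformly in $t$. Let $u_0$ be
the corresponding transform of $\nu_0$. Restricting the first term of
Eq.~(\ref{exact}) to $t<L/\delta$ and then letting $L\to\infty$, we obtain
\begin{equation}
\liminf\frac{\nf}{\delta^2}\ge\int_0^\infty|u_0|^2\dd s
+\frac14\int y^2\dd\nu_0 . \label{lsc}
\end{equation}

For $\mathrm{Im}\,\zeta>0$, Eq.~(\ref{R}) also gives
\begin{equation}
2\delta\,\tilde\chi(1+\delta\zeta)\to M(\zeta)=\int\frac{\dd\nu_0}{y-\zeta}.
\end{equation}
Each zero of the denominator near $z=1$ has a partner near $z=-1$. Along a
further subsequence, at most two zeros therefore converge in the variable
$\zeta$, and the others tend to infinity. The factors belonging to the latter,
normalized to one at $\zeta=0$, tend to one. The numerator is then a polynomial
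of bounded degree that converges pointwise. Thus $M$ is rational with at most
two poles.

Let $y_0$ and $v^2$ be the mean and variance of $\nu_0$. If $v=0$, the first
integral in Eq.~(\ref{lsc}) diverges. Otherwise, the first step of the Jacobi
continued fraction gives $1/M=y_0-\zeta-v^2M_1$, where $M_1$ is again the
Stieltjes transform of a probability measure. Since $M_1$ has only one pole,
$M_1=1/(y_1-ik-\zeta)$ with $y_1$ real and $k\ge0$.

Consequently, $u_0$ is the amplitude of a mode coupled with strength $v$ to a
second mode, which is detuned by $y_1-y_0$ and damped at rate $k$. For $k=0$,
the integral again diverges. For $k>0$, integrating the equations for the
second moments of the two amplitudes gives
\begin{equation}
\int_0^\infty|u_0|^2\dd s=\frac1{2k}+\frac{k^2+(y_1-y_0)^2}{2kv^2}\ge\frac1v .
\end{equation}
The right-hand side of Eq.~(\ref{lsc}) is therefore at least
$1/v+v^2/4\ge(3/4)2^{2/3}$, which proves Eq.~(\ref{onebound}).

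\end{document}
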